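\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\op}[1]{\hat{#1}}
\newcommand{\dagop}[1]{\hat{#1}^{\dagger}}
\newcommand{\bo}[1]{{\mathbf{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Number squeezing at arbitrary pair density in collisions of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Number squeezing in the halo of two colliding Bose-Einstein condensates is known to disappear at high pair density, because the mother clouds are not monochromatic.
We show that this tradeoff can be removed while keeping the full halo and the usual time-of-flight counting.
We place $K$ identical, phase-locked collisions in a row and sort the atoms into two opposite, interleaved momentum bins.
In the complete Bogoliubov theory the squeezing parameter of the scattered atoms is then independent of the gain, the cloud shape and the mean field.
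It equals $1-4/\pi^2$ for two collisions and falls as $4\ln K/(\pi^2K)$.
We prove that no other division of momentum space into two bins guarantees a lower value, and that the optimum for weighted counts is $1/K$.
We find the full distribution of the imbalance, and we show that squeezing survives at any gain when the condensate atoms are counted too, provided the ends of the row are attenuated.
\end{abstract}

\maketitle

\section{Introduction and Outline}

When two Bose-Einstein condensates collide at supersonic speed, atoms leave them in back-to-back pairs and form a halo in momentum space \cite{Perrin07}.
The populations of opposite parts of the halo can agree to better than shot noise.
This {\it number squeezing} has been observed \cite{Jaskula10,Kheruntsyan12}, and halos have recently been used in a Bell test \cite{Athreya26}.
For interferometry one would like to keep the squeezing while putting many atoms into each mode.

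Deuar {\it et al.} \cite{Deuar13} found numerically that this fails.
The momentum spread of the mother clouds lets partners miss the opposite bin, and the resulting noise grows with the density of pairs until it exceeds shot noise.
They recommended giving up the halo in favor of scattering into two separated regions, as in twin-beam experiments \cite{Bucker11,Bonneau13}.
Wasak {\it et al.} \cite{Wasak14} then proved that separated regions are perfectly squeezed at any gain, and noted that bins in a halo are not.
The analytical treatments of finite clouds in \cite{Ogren09,Zin18} concern short times or weak scattering.
Optical down-conversion with a finite pump deteriorates at high gain in a similar way \cite{Brambilla08}.
We are not aware of a way of counting a halo that is known to keep its squeezing at arbitrary gain.

Here we give one, and solve it exactly.
It uses $K\ge2$ copies of the collision and two opposite bins shaped like interlocking combs.
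The squeezing parameter of the scattered atoms, Eq.~(\ref{etaK}), depends on $K$ alone, and we prove that it is the best that can be guaranteed for all sources.
Equation~(\ref{taper}) extends the gain-independent squeezing to a detector that also registers the condensates.

The underlying symmetry is familiar in optics, where two equal squeezed vacua and a beam splitter produce twin beams \cite{Furusawa98}.
Two-particle fringes of atom pairs have also been proposed and observed \cite{Kofler12,Gneiting13,Borselli21}.
Our contribution is to show that free flight and counting exploit this symmetry at every gain, for clouds of any shape, and to find the optimal way of doing so.

Section~\ref{MODEL} sets up the model.
Section~\ref{CORR} gives the two-body correlations and a combination of them that the collision conserves.
Section~\ref{SQ} expresses the number squeezing through this combination.
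Section~\ref{RES} contains the results, including optimality, the role of the condensates, and imperfections.
We conclude in Section~\ref{CONC}.
The longer derivations are in the Appendices.

\section{Theoretical model for a row of collisions}
\label{MODEL}

\subsection{Geometry and parameters}

The clouds collide along $z$.
We divide space into slabs of width $d$ along $x$ and write $\op\psi_j(\bo x)=\op\Psi(\bo x+jd\,\bo e_x)$, with $|x|<d/2$, for the atomic field in slab $j$.
Slabs $j=1,\dots,K$ each contain one collision, which we call a {\it source}.
All other slabs are empty.
We make two assumptions.

(i) The sources start in the same state, including the condensate phase, and are isolated from each other up to the end of the collision at time $T$.
To make this exact we put impenetrable walls between the slabs for $t<T$.

(ii) After $T$ the atoms fly freely, so that the detector records their momenta at time $T$.
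This is also assumed in \cite{Deuar13}.

The walls play little physical role if $d$ exceeds the diameter of the halo at time $T$.
For the dense $^4$He$^*$ case of \cite{Deuar13}, the Thomas-Fermi radius is $R\approx7\,\mu$m and the halo extends to about $2.7R$, so $d=40\,\mu$m is adequate.
The combs introduced below then have a velocity period $2\pi\hbar/(md)\approx2.5$~mm/s, compared with a halo radius of $100$~mm/s.

\subsection{Bogoliubov dynamics}

In each occupied slab we write $\op\psi_j=\phi+\op\delta_j$, where $\av{\op\delta_j}=0$.
The mean field $\phi$ contains $N_c$ atoms and obeys the Gross-Pitaevskii equation.
The field of scattered atoms starts in the vacuum and obeys
\begin{equation}\label{bog}
i\hbar\,\partial_t\op\delta_j=\Big[-\frac{\hbar^2\nabla^2}{2m}+2g|\phi|^2\Big]\op\delta_j+g\phi^2\dagop\delta_j ,
\end{equation}
where $g$ is the interaction strength.
This is the complete model simulated in \cite{Deuar13}.
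We keep the mean field, the expansion of the clouds and Bose enhancement to all orders, and $\phi(\bo x,t)$ is arbitrary.
We only require that the number $N_s$ of scattered atoms per source be finite and nonzero.

\section{Two-body correlations and a conserved quantity}
\label{CORR}

The density matrix and the anomalous density of one source are
\begin{align}
G(\bo x,\bo x')&=\av{\dagop\delta_j(\bo x')\op\delta_j(\bo x)},\nonumber\\
M(\bo x,\bo x')&=\av{\op\delta_j(\bo x)\op\delta_j(\bo x')}.
\end{align}
We treat them as operators, with $N_s=\Tr G$ and $\|M\|^2=\Tr M^\dagger M$.

Let $q=k_xd$. In momentum space the field of the row is $\sum_je^{-ijq}\op\delta_j(\bo k)$.
Its mean density is $K\rho(\bo k)$, where $\rho(\bo k)=G(\bo k,\bo k)$, so the average halo has no fringes.
Wick's theorem gives
\begin{align}\label{g2}
g^{(2)}(\bo k,\bo k')=1&+\frac{F_K(q-q')\,|G(\bo k,\bo k')|^2}{K\rho(\bo k)\rho(\bo k')}\nonumber\\
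&+\frac{F_K(q+q')\,|M(\bo k,\bo k')|^2}{K\rho(\bo k)\rho(\bo k')},
\end{align}
with $F_K(q)=\sum_{|l|<K}(1-|l|/K)e^{ilq}$.
The co-linear and back-to-back peaks thus carry identical fringes, fixed by the geometry alone.
Bins matched to these fringes will be sensitive only to the integrals $\|G\|^2$ and $\|M\|^2$ of the two peaks.

These integrals enter through
\begin{equation}\label{defD}
\cD=N_s+\|G\|^2-\|M\|^2 .
\end{equation}
To see its meaning, take two sources and the operator
$\op Q=i\int d^3x\,(\dagop\delta_1\op\delta_2-\dagop\delta_2\op\delta_1)$.
Since the sources are independent, $\av{\op Q^2}=2\cD$.
The operator $\op Q$ generates real rotations of the pair $(\op\delta_1,\op\delta_2)$.
The Hamiltonian behind Eq.~(\ref{bog}) is a sum of two identical quadratic forms, one in each field, so these rotations leave it invariant.
Hence $\cD$ is non-negative and constant in time.
For the initial vacuum we recover the standard sum rule for pure Gaussian states,
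\begin{equation}\label{sumrule}
\cD=0,\qquad\text{that is,}\qquad \|M\|^2-\|G\|^2=N_s .
\end{equation}
The collision can lower the back-to-back peak below the co-linear one, as seen in \cite{Deuar13}, but it cannot change Eq.~(\ref{sumrule}).

\section{Number squeezing between interleaved bins}
\label{SQ}

For a bounded real weight $w(\bo k)$, let $\op n_w$ be the sum of $w$ over the detected atoms, and define
\begin{equation}\label{eta}
\eta^2=\frac{\Delta^2\op n_w}{\av{\op n_{w^2}}}.
\end{equation}
If $w=1$ in a bin $a$, $w=-1$ in a bin $b$, and $w=0$ elsewhere, this is the usual parameter $\Delta^2(\op n_a-\op n_b)/\av{\op n_a+\op n_b}$.
Any mixture of coherent states has $\eta^2\ge1$.
As in \cite{Deuar13}, we first count only the scattered field $\op\delta$.
The condensates are added in Section~\ref{COND}.

We choose a weight that is odd and $2\pi$-periodic in $q$,
\begin{equation}
w(\bo k)=W(q)=\sum_lW_l\,e^{-ilq}.
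\end{equation}
Because $W$ is real and odd, the $W_l$ are purely imaginary and $W_{-l}=-W_l$.
The factor $e^{-ilk_xd}$ is a translation by $l$ slabs, so
\begin{equation}\label{nW}
\op n_W=\sum_{i,j\in\mathbb Z}W_{i-j}\int d^3x\,\dagop\delta_i(\bo x)\op\delta_j(\bo x).
\end{equation}
This operator acts on the slab index only and does not resolve the internal structure of a source.

Appendix~\ref{APP-VAR} shows that for independent sources with moments $G_j$ and $M_j$,
\begin{align}\label{var}
\Delta^2\op n_W={}&\overline{W^2}\sum_j\Tr G_j\\
&+\sum_{i,j}|W_{i-j}|^2\big[\Tr G_iG_j-{\rm Re}\Tr M_i^\dagger M_j\big].\nonumber
\end{align}
Here $\overline{W^2}=\sum_l|W_l|^2$ is the average of $W^2$ over a period, and the first term equals $\av{\op n_{W^2}}$.
For $K$ identical sources we obtain
\begin{align}
\eta^2&=1-C_K\Big(1-\frac{\cD}{N_s}\Big),\label{master}\\
C_K&=\frac{1}{\overline{W^2}}\sum_{|l|<K}\Big(1-\frac{|l|}{K}\Big)|W_l|^2 .\label{CK}
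\end{align}
The derivation does not use Wick's theorem, so Eq.~(\ref{master}) also holds for the exact many-body state of independent sources.
The Bogoliubov approximation enters only through $\cD=0$.

\section{Results and analysis}
\label{RES}

\subsection{Squeezing independent of the gain}

Take the bins
\begin{equation}\label{comb}
a=\{\bo k:\sin k_xd>0\},\qquad b=-a .
\end{equation}
They are disjoint, have opposite momenta, and together cover the halo.
For this comb $\overline{W^2}=1$, and $W_l=2i/(\pi l)$ for odd $l$, while the even coefficients vanish.
Equations~(\ref{sumrule}) and (\ref{master}) give our central result,
\begin{equation}\label{etaK}
\eta^2=\eta_K^2\equiv1-\frac{8}{\pi^2}\sum_{\substack{0<l<K\\ l\ {\rm odd}}}\frac1{l^2}\Big(1-\frac lK\Big).
\end{equation}
It holds at every gain and for every cloud shape, with no further approximation to Eq.~(\ref{bog}).

Two collisions already give $\eta_2^2=1-4/\pi^2\approx0.595$.
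For $K=3,4,8$ the values are $0.460$, $0.370$ and $0.220$.
Writing $\eta_K^2=(8/\pi^2K)\sum_{l\,{\rm odd}}\min(l,K)/l^2$, with $l>0$, we find
\begin{equation}
\eta_K^2=\frac{4}{\pi^2K}\big(\ln2K+\gamma_E+1\big)+O(K^{-2}),
\end{equation}
where $\gamma_E$ is Euler's constant.
The same data analyzed with the smooth weight $W=\sin q$ give
\begin{equation}\label{oneK}
\eta^2=1/K .
\end{equation}

The cancellation extends to the whole distribution.
For two sources, and conditioned on a total of $P$ scattered pairs, Appendix~\ref{APP-FCS} gives
\begin{equation}\label{fcs}
\av{e^{i\lambda(\op n_a-\op n_b)}}_P=\big(1-\eta_2^2\sin^2\lambda\big)^P .
\end{equation}
This is the statistics of $P$ independent pairs.
Each lands entirely in $a$ with probability $\eta_2^2/4$, entirely in $b$ with the same probability, and is split otherwise.
Bose enhancement changes the distribution of $P$, but leaves no trace in the imbalance at given $P$.
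For any $K$ the conditional variance is $2P\eta_K^2$.

\subsection{Optimality of the comb}
\label{OPT}

We now allow any bounded weight $w(\bo k)$, not necessarily periodic or odd.
We ask what value of $\eta^2$ it can guarantee for all pure Gaussian sources.
It is enough to test it on sources in a single-mode squeezed vacuum, with any fixed mode function and mean occupation $n$.
Appendix~\ref{APP-OPT} proves the following alternative.
Either $\eta^2$ diverges linearly as $n\to\infty$, or it is independent of $n$ and satisfies
\begin{subequations}\label{opt}
\begin{align}
\eta^2&\ge1/K&&\text{for any weight},\label{opt1}\\
\eta^2&\ge\eta_K^2&&\text{if } w=\pm1\text{ everywhere}.\label{opt2}
\end{align}
\end{subequations}

Thus, for every $K$, the comb (\ref{comb}) is exactly the best division of momentum space into two bins, and $\sin q$ is exactly the best weight.
Bins that leave gaps are subject only to (\ref{opt1}).
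No other arrangement of the $K$ sources in space guarantees less than $1/K$ either.
In particular, a single source admits no such guarantee below shot noise.

\subsection{Counting in the presence of the condensates}
\label{COND}

The condensates lie on the halo, and a real detector cannot tell their atoms from the scattered ones.
We give two ways of dealing with this.

The first uses no mask and counts every atom.
The condensates interfere like a grating, with bright fringes at $q=0$ modulo $2\pi$.
We move the bins away from these fringes,
\begin{equation}\label{gapbins}
a=\{\bo k:\ \pi/2<q\bmod 2\pi<\pi\},\qquad b=-a .
\end{equation}
We suppress the side lobes as in a binomial antenna array \cite{Balanis}.
At time $T$, source $j$ undergoes a uniform loss with amplitude transmission
\begin{equation}\label{tj}
t_j={\rm Prob}\,(1\le j-B\le L),\qquad K=L+\ell,
\end{equation}
where $B$ is the number of heads in $\ell$ tosses of a fair coin.
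Only the outer $\ell$ sources at each end are affected.
Such a loss multiplies $G$ and $M$ by the same factor, so the terms quadratic in the mode occupation still cancel in Eq.~(\ref{var}).

Suppose that $N_s\ge1$, $2^\ell\ge8N_c$ and $L>\sqrt{\ell/2}$.
Appendix~\ref{APP-TAP} proves that the full field, condensates included, then satisfies
\begin{equation}\label{taper}
\eta^2\le\frac{\frac{16}{\pi^2}(\ln L+2)+\sqrt{2\ell}+1}{L-\sqrt{\ell/2}}
\end{equation}
at every gain.
Any prescribed squeezing is therefore reached with a number of sources that grows only logarithmically with $N_c$.
The dense case of \cite{Deuar13} has $N_c=74\,360$ and ends above shot noise for all the bin sizes studied there.
For this case, $\ell=20$ and $L=30$ give $\eta^2<0.6$.
The bound is conservative, since it allows all scattered atoms to contribute to the phase noise of the condensate.

The second way suits short rows.
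We keep the comb (\ref{comb}) and discard a region $H$ of momenta around the condensates, defined by conditions on $k_y$ and $k_z$ only.
This does not mix the slabs, so Eq.~(\ref{master}) holds with $G$ and $M$ restricted to the complement of $H$.
The identity $MM^\dagger=G+G^2$ for a pure Gaussian state \cite{Braunstein05} turns the restricted $\cD$ into
\begin{equation}
\cD=\int_{\bo k\notin H}\!\!d^3k\int_{\bo k'\in H}\!\!d^3k'\,\big(|M|^2-|G|^2\big).
\end{equation}
This expression is symmetric between $H$ and its complement, so it also equals (\ref{defD}) evaluated inside $H$.
Consequently
\begin{equation}\label{mask}
\eta^2\le\eta_K^2+\frac{N_H(1+n_H)}{N_s-N_H},
\end{equation}
where $N_H$ is the number of hidden scattered atoms per source and $n_H$ is the largest eigenvalue of $G$ restricted to $H$.
Unlike Eq.~(\ref{taper}), this bound can grow with the gain, so the mask should be small.

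\subsection{Perfect twin beams}

If an interferometer is allowed, the residual noise and the condensates can both be removed.
Here we adapt optical ideas: the separation of pump and squeezed vacuum at a dark port \cite{Shirasaki90}, and the pairing and sorting of orbital angular momenta \cite{Beltran17,Leach02}.

Let ${\cal R}$ be the cyclic permutation of three identical sources.
Alternatively, let it be the rotation by $2\pi/3$ about the axis of a {\it single} axially symmetric collision, such as that of \cite{Deuar13}.
Split the field into parts $\op\delta_{(s)}$ with ${\cal R}=e^{2\pi is/3}$ and $s=0,\pm1$.
The condensate lies entirely in $s=0$.
The one-body terms of the Hamiltonian conserve $s$.
The pair term couples $s$ and $s'$ only if $s+s'=0$ modulo 3, which leaves the combinations $(0,0)$ and $(1,-1)$.
The difference $\op n_{(1)}-\op n_{(-1)}$ is therefore conserved, and $\eta^2=0$ at any gain.

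For three sources the parts are separated by a symmetric three-port beam splitter.
For a single source one can use three internal states, with interactions switched off.
A hold of duration $\pi/\omega$ in a trap with frequency $2\omega$ along a line in the $x$--$y$ plane, and $\omega$ across it, reflects the field in that line.
Lines at angles $0$, $\pi/3$ and $2\pi/3$ for the three states give the operations $\sigma{\cal R}^p$, $p=0,1,2$, with a common reflection $\sigma$.
A discrete Fourier transform of the internal states before and after the hold gives the outputs $\frac13\sum_pe^{-2\pi isp/3}\sigma{\cal R}^p$.
Up to $\sigma$, these are the required projectors.

\subsection{Imperfections}

We return to Eq.~(\ref{master}).
A detection efficiency $\epsilon$ multiplies $G$ and $M$ by $\epsilon$, and hence $C_K$ by $\epsilon$.
Independent, symmetric errors in the measured $k_x$, with characteristic function $\chi$, replace $W_l$ by $\chi(ld)W_l$ in the sum in Eq.~(\ref{CK}) and leave $\overline{W^2}$ unchanged.
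Neither effect brings back a dependence on the gain.

Initial thermal quasiparticles with occupations $\nu_\alpha$ give $\cD=\sum_\alpha\nu_\alpha(1+\nu_\alpha)$.
Since $\cD$ is conserved, their contribution $C_K\cD/N_s$ {\it decreases} as the halo grows.

What does matter is a difference between the sources.
For pure but unequal sources, the bracket in Eq.~(\ref{var}) equals
\begin{equation}
-\tfrac12\Tr(G_i+G_j)+\tfrac12\big(\|M_i-M_j\|^2-\|G_i-G_j\|^2\big).
\end{equation}
If the modes agree and only their squeezing parameters differ, the last parenthesis is $\sum_\alpha\sinh^2(r_{i\alpha}-r_{j\alpha})$, which is not enhanced by the occupation.
A relative phase $\theta$ between two sources instead gives
\begin{equation}
\eta^2=\eta_2^2+\frac{8}{\pi^2}(1+n_{\rm eff})\sin^2\theta,\qquad n_{\rm eff}=\frac{\|G\|^2}{N_s}.
\end{equation}
The phase must therefore be stable to better than about $n_{\rm eff}^{-1/2}$.
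This is a technical requirement, and the momentum width of the clouds does not appear in it.

\section{Conclusions}
\label{CONC}

The loss of number squeezing at high density found in \cite{Deuar13} is not an unavoidable property of non-monochromatic clouds or of a connected halo.
With identical collisions in a row and interleaved bins, the squeezing parameter of the scattered atoms is the constant $\eta_K^2$, and no other division into two bins guarantees less.
With attenuated ends, the squeezing persists at any gain when every atom is counted.

These statements are exact within the model of Section~\ref{MODEL}.
Depletion and secondary collisions within a source enter Eq.~(\ref{master}) only through $\cD$, which we have not bounded beyond Bogoliubov theory.
Interactions between different sources are not treated.
Since the derivation uses only the identity of the sources and a quadratic Hamiltonian, it also applies to molecular dissociation and to down-conversion with several identical pump spots.

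\appendix

\section{Variance of the imbalance}
\label{APP-VAR}

Since $W_0=0$ and the fields $\op\delta_j$ are independent with zero mean, $\av{\op n_W}=0$.
Normal ordering gives $\op n_W^2=\op n_{W^2}+{:}\op n_W^2{:}$.
Only diagonal terms contribute to $\av{\op n_{W^2}}$, which yields the first term of Eq.~(\ref{var}).
The second is
\begin{equation*}
\sum_{i\ne j,\,k\ne l}\!\!W_{i-j}W_{k-l}\!\iint\av{\dagop\delta_i(\bo x)\dagop\delta_k(\bo y)\op\delta_l(\bo y)\op\delta_j(\bo x)} .
\end{equation*}
The average vanishes if any slab index occurs only once.
This leaves two cases.
The case $(k,l)=(j,i)$ gives $|W_{i-j}|^2\Tr G_iG_j$.
The case $(k,l)=(i,j)$ gives $W_{i-j}^2\Tr M_i^\dagger M_j=-|W_{i-j}|^2\Tr M_i^\dagger M_j$.
Symmetrizing in $i$ and $j$ proves Eq.~(\ref{var}).
The same calculation for the $2\times2$ matrix that defines $\op Q$ gives $\av{\op Q^2}=2\cD$.

Now count the full field $\op\psi_j=t_j\phi+\op\delta_j$, with real $t_j$ that vanish in empty slabs.
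The operator (\ref{nW}) acquires a constant and the linear term $\sum_j\beta_j\op Y_j$, where
\begin{equation*}
i\beta_j=\sum_iW_{j-i}t_i,\qquad \op Y_j=i\int(\phi\,\dagop\delta_j-\phi^*\op\delta_j).
\end{equation*}
The $\beta_j$ are real.
The linear term is uncorrelated with (\ref{nW}), because in $\av{\op Y_j\dagop\delta_k\op\delta_l}$ with $k\ne l$ some index occurs only once.
The condensates therefore add
\begin{equation}\label{lin}
\sum_{j\in\mathbb Z}\beta_j^2\av{\op Y_j^2}
\end{equation}
to the variance.

\section{Counting statistics}
\label{APP-FCS}

By the Bloch-Messiah reduction \cite{Braunstein05}, the state of the row is proportional to
$\exp(\frac12\sum_{\alpha,j}z_\alpha\op a_{\alpha j}^{\dagger2})|0\rangle$, with $0\le z_\alpha<1$.
Here $\alpha$ labels the modes of one source.
Unnormalized states of this form, with pair matrices $Z$ and $Z'$, have the overlap $\det(1-Z^\dagger Z')^{-1/2}$ \cite{Berezin}.

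Let $\op P$ count the pairs.
The operator $s^{\op P}e^{i\lambda\op n_W}$ maps $Z$ to $s\,e^{i\lambda W}Z(e^{i\lambda W})^T$.
For the comb, $W^2=1$ and so $e^{i\lambda W}=\cos\lambda+iW\sin\lambda$.
Only its restriction to the occupied slabs enters the overlap.
This restriction is $U=\cos\lambda+iA\sin\lambda$, where $A_{ij}=W_{i-j}$ is a $K\times K$ matrix acting trivially on $\alpha$.
Since $A^T=-A$, we have $UU^T=1-(1-A^2)\sin^2\lambda$.
In terms of the eigenvalues $a_\mu\in[-1,1]$ of $A$,
\begin{align*}
\av{s^{\op P}e^{i\lambda\op n_W}}&=\prod_{\alpha}\prod_{\mu=1}^K\Big[\frac{1-z_\alpha^2}{1-s\,c_\mu(\lambda)z_\alpha^2}\Big]^{1/2},\\
c_\mu(\lambda)&=1-(1-a_\mu^2)\sin^2\lambda .
\end{align*}

Each factor is the generating function for the number of pairs in a squeezed mode, evaluated at $s\,c_\mu$.
The pairs thus fall into $K$ statistically equivalent classes, and each pair in class $\mu$ contributes independently with characteristic function $c_\mu$.
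Its variance is $2(1-a_\mu^2)$, whose average over $\mu$ is $2\eta_K^2$.
For $K=2$ both eigenvalues have $a_\mu^2=4/\pi^2$, and the coefficient of $s^P$ gives Eq.~(\ref{fcs}).

\section{Proof of optimality}
\label{APP-OPT}

Let $u$ be a normalized mode supported in one slab, and let $u_j$ be its translate by $jd$.
A single-mode source has $G=n\,uu^\dagger$ and $M=\sqrt{n(n+1)}\,uu^T$.
Put $A_{ij}=\av{u_i|w|u_j}=c_{i-j}$.
Wick's theorem gives
\begin{equation*}
\Delta^2\op n_w=Kn\|wu\|^2+n^2\Tr A^2+n(n+1)\Tr AA^T .
\end{equation*}
Separating the real and imaginary parts of the entries of the Hermitian matrix $A$, we find
\begin{equation*}
\eta^2=1+\frac{(2n+1)\|{\rm Re}A\|^2-\|{\rm Im}A\|^2}{K\|wu\|^2}.
\end{equation*}
This diverges with $n$ unless ${\rm Re}A=0$.
In that case $c_0=0$ and
\begin{equation}\label{etac}
\eta^2=1-\frac1{\|wu\|^2}\sum_{|l|<K}\Big(1-\frac{|l|}K\Big)|c_l|^2 .
\end{equation}
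The $u_l$ are orthonormal, so Bessel's inequality gives $\sum_l|c_l|^2\le\|wu\|^2$.
This proves (\ref{opt1}).

For sources at arbitrary distinct positions, choose $u$ so narrow that its translates by the distinct difference vectors are orthogonal.
A nonzero vector occurs at most $K-1$ times as a difference, so the same argument applies.

Now let $w=\pm1$, so that $\|wu\|=1$.
Because the translates are orthonormal, $q=k_xd$ modulo $2\pi$ is uniformly distributed under the probability density $|u(\bo k)|^2$.
Let $W(q)$ be the conditional mean of $w$ given $q$.
Then $|W|\le1$, and its Fourier coefficients are the $c_l$.

The function $f(\zeta)=2\sum_{l\ge1}c_l\zeta^l$ is analytic in the unit disk and vanishes at the origin.
Its real part is the Poisson integral of $W(-q)$, so $|{\rm Re}f|<1$.
The function $f_0(\zeta)=(4/\pi)\arctan\zeta$ maps the disk conformally onto this strip.
Hence $f=f_0\circ v$, where $v$ is an analytic map of the disk into itself with $v(0)=0$.

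Rogosinski's theorem \cite{Rogosinski43} states that, for functions related in this way, the sum of the squared moduli of the first $m$ Taylor coefficients of $f$ does not exceed that of $f_0$, for every $m$.
Therefore
\begin{equation*}
\sum_{l=1}^m|c_l|^2\le\frac4{\pi^2}\sum_{\substack{1\le l\le m\\ l\ {\rm odd}}}\frac1{l^2}.
\end{equation*}
Summing over $m=1,\dots,K-1$ and inserting the result into Eq.~(\ref{etac}) proves (\ref{opt2}).

\section{The row with attenuated ends}
\label{APP-TAP}

After the loss, $G_j=\tau_jG$ and $M_j=\tau_jM$ with $\tau_j=t_j^2$.
Equations~(\ref{sumrule}), (\ref{var}) and (\ref{lin}) give
\begin{equation}\label{vartap}
\Delta^2\op n_W=N_s\sum_l|W_l|^2\sum_j\tau_j(1-\tau_{j+l})+\sum_j\beta_j^2\av{\op Y_j^2}.
\end{equation}
For the bins (\ref{gapbins}), $\overline{W^2}=1/2$ and $|W_l|\le2/(\pi|l|)$.

Let $B_1,\dots,B_4$ be independent copies of $B$, and let $r$ be the largest of them minus the smallest.
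Since $r^2\le2\sum_i(B_i-\ell/2)^2$, the mean of $r$ is at most $\sqrt{2\ell}$.
By Eq.~(\ref{tj}), $\sum_j\tau_j\tau_{j+l}$ is the mean number of $j$ for which $j-B_1$, $j-B_2$, $j+l-B_3$ and $j+l-B_4$ all lie in $[1,L]$.
This number is at least $L-\min(|l|,L)-r$.
Also $\sum_j\tau_j\le\sum_jt_j=L$, so
\begin{equation*}
\sum_j\tau_j(1-\tau_{j+l})\le\min(|l|,L)+\sqrt{2\ell}.
\end{equation*}
Using $\sum_{l\ge1}\min(l,L)/l^2\le\ln L+2$, the first term of Eq.~(\ref{vartap}) is at most
\begin{equation*}
N_s\Big[\frac8{\pi^2}(\ln L+2)+\frac12\sqrt{2\ell}\Big].
\end{equation*}

For the second term, write $\op Y_j=i\sqrt{N_c}(\dagop c-\op c)$, where $\op c$ is the component of $\op\delta_j$ along $\phi$.
Then
\begin{equation*}
\av{\op Y_j^2}\le N_c\big(2+4\av{\dagop c\op c}\big)\le6N_cN_s .
\end{equation*}
The sequence $t_j$ is the convolution of a box of length $L$ with a binomial distribution.
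Parseval's identity therefore gives
\begin{equation*}
\sum_j\beta_j^2=\int_{\pi/2}^{\pi}\frac{dq}{\pi}\,\cos^{2\ell}\!\Big(\frac q2\Big)\frac{\sin^2(Lq/2)}{\sin^2(q/2)}\le\frac2\pi\,2^{-\ell}.
\end{equation*}
For $2^\ell\ge8N_c$ the second term is at most $3N_s/(2\pi)<N_s/2$.

Finally, the mean number of atoms in the two bins is at least $\frac12N_s\sum_j\tau_j$.
The sum $\sum_j\tau_j$ is at least $L$ minus the mean of $|B_1-B_2|$, and so at least $L-\sqrt{\ell/2}$.
Dividing the variance by this lower bound gives Eq.~(\ref{taper}).

\end{document}
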